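\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\operatorname*{Av}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Euler Limit of Quantum Dynamics\\ from the Variational Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nachtergaele and Yau, which derives
the Euler equations from the dynamics of interacting fermions under cutoff and
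ergodicity assumptions. We pass to infinite volume first and estimate the
currents on one ergodic state at a time. The Gibbs variational principle then
takes the place of commuting observables and large deviations.
\end{abstract}

\tableofcontents

\section{Main notations}

\begin{tabular}{p{2.4cm}p{9.2cm}}
$\e$ & Scaling parameter: $X=\e x$, $T=\e t$.\\
$\TT$, $\TT_\e$ & Three-dimensional tori of side $1$ and $\e^{-1}$.\\
$\Lambda_\ell$, $\square$ & Centered cubes of side $\ell$ and $1$.\\
$\tau_x$, $\Av$ & Translation by $x$; average.\\
$u_x$, $w_{j,x}$ & The five microscopic densities and their currents.\\
$u(\omega)$, $w_j(\omega)$ & Expectations of $\int_\square u_x\,dx$ and
$\int_\square w_{j,x}\,dx$ in the state $\omega$.\\
$q$, $A_j(q)$ & The five macroscopic densities and their currents.\\
$\lambda$ & The parameters $(\beta\mu,\beta\alpha,-\beta)$, with $\beta>0$,
$\mu\in\RR$, $\alpha\in\RR^3$.\\
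$N_B$, $K_B$, $V_B$ & Number, Neumann kinetic energy
$\frac12\int_B\nabla a_x^+\cdot\nabla a_x\,dx$, and mutual interaction of the
particles in $B$.\\
$S$, $S_B$ & Von Neumann entropy of a state and of its restriction to $B$.
Relative entropy is written $S(\cdot|\cdot)$.\\
$\bar\gamma$ & Average of a state $\gamma$ on $\TT_\e$ over all translations.
\end{tabular}

\subsection{A convention}

A \emph{box} has edges parallel to the axes and of length at least one. All
states commute with the particle number. Unbounded observables are quadratic
forms, and $\Re O=(O+O^*)/2$. Constants $C,c>0$ may depend on the potential,
on the macroscopic data and on the constants in the assumptions. They do not
depend on $\e$, on time, or on the parameters $k,\ell,m$ used below.

\section{Introduction}

Morrey \cite{Mor} explained how the Euler equations should follow from the
microscopic laws of motion when a fluid remains in local equilibrium. Olla,
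Varadhan and Yau \cite{OVY} proved this for classical particles with a weak
noise, using the relative entropy method of \cite{Yau}. Without noise the
necessary ergodicity is still open; see \cite{PS} for a recent review.
Nachtergaele and Yau \cite{NY} treated fermions with a pair interaction and took
ergodicity as a hypothesis. Later work has constructed local Gibbs states with
prescribed densities \cite{DP} and has treated disordered harmonic chains
\cite{HH}, but we know of no other proof of their theorem.

Much of the difficulty in \cite{NY} comes from forming nonlinear functions of
block densities that do not commute. This requires commuting substitutes for
the densities, operator-valued cutoffs to the one-phase region, smeared fields,
and a large deviation estimate. We need none of these. In our proof, nonlinear
functions are applied only to expectation values in ergodic states.

The relative entropy scheme, the use of stationary limit states, and the
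computation of the Gibbs currents by boosts and dilations come from
\cite{OVY,NY}. Bounding a Taylor remainder of the current by a relative entropy
is the stability argument of Dafermos and DiPerna \cite{Daf,DiP}. We use it as
it is used for measure-valued solutions in \cite{BDS}, with the ergodic
decomposition in the role of the Young measure. The properties of the mean
entropy go back to Lanford and Robinson \cite{LR}, and its connection with local
equilibrium in classical models was studied by Kosygina \cite{Kos}. The final
differential inequality is closed by Yudovich's argument \cite{Yud}. No lemma
of \cite{NY} is used.

\subsection{Schr\"odinger and Euler dynamics}

On the Fock space of spinless fermions on $\TT_\e$, let
\[
H=-\tfrac12\sum_l\Delta_l+\sum_{l<l'}W(x_l-x_{l'}),\qquad
\gamma_t=e^{-\ii tH}\gamma_0\,e^{\ii tH}.
\]
Put $D_j=-\ii\partial_j$, $n_x=a_x^+a_x$ and $n_x[G]=\int G(x-y)n_y\,dy$. The
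densities of particles, momentum and energy are
\[
u^0_x=n_x,\qquad u^j_x=\Re a_x^+D_ja_x,\qquad
u^4_x=\tfrac12\nabla a_x^+\cdot\nabla a_x+\tfrac12a_x^+n_x[W]a_x .
\]
For $q=(\rho,\rho v,e)$, the Euler equations on $\TT$ are
$\partial_Tq+\sum_{j=1}^3\partial_jA_j(q)=0$, where
\[
A^0_j=\rho v_j,\qquad A^i_j=\rho v_iv_j+P\delta_{ij},\qquad A^4_j=(e+P)v_j .
\]

\subsection{Local equilibrium}

A \emph{profile} is a $C^1$ map $\lambda:\TT\to\RR^4\times(-\infty,0)$. Its
local Gibbs state is
\[
\omega^\e_\lambda=\frac{e^{U_\e(\lambda)}}{Z_\e(\lambda)},\qquad
U_\e(\lambda)=\int_{\TT_\e}\lambda(\e x)\cdot u_x\,dx,\qquad
Z_\e(\lambda)=\Tr e^{U_\e(\lambda)} .
\]
For constant $\lambda$, put $\psi(\lambda)=\lim_{\e\to0}\e^3\log Z_\e(\lambda)$.
The limit is shown to exist in Section \ref{s:thermo}.

A state $\omega$ of the infinite system is a consistent family of density
matrices $\omega_B$, one for each box. Convergence means convergence in trace
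norm on every box. A \emph{Gibbs state} is a limit point of $\omega_\lambda^\e$
with $\lambda$ constant. Let
\[
E=1+K_\square+N_\square^2,
\]
and let $\cS$ be the set of translation invariant states with
$\omega(E)<\infty$. \emph{Ergodic} means extremal among translation invariant
states. Every $\eta\in\cS$ has a unique decomposition
$\eta=\int\omega\,\pi(d\omega)$ into ergodic states, which again lie in $\cS$
\cite[Section 4.3.1 and Theorem 5.2.14]{BR}. We call $\eta$ \emph{stationary} if
$\eta([H,O])=0$ for every \emph{test observable} $O$, that is, every
number-conserving polynomial in $a(\phi),a^+(\phi)$ with $\phi\in C_c^\infty$.
The relative entropy density of $\eta$ with respect to $\omega$ is finite if
$S(\eta_{\Lambda_\ell}|\omega_{\Lambda_\ell})=O(\ell^3)$.

\subsection{Assumptions and the main theorem}

\noindent{\bf I. One-phase regime.} The potential $W$ is $C^1$, radial and
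supported in $|x|\le R$. It has the form $W_0+W_1$ with $W_0\ge0$, $W_0(0)>0$
and $W_1$ positive definite. The one-phase region $\cD$ is an open set of
vectors $q$, defined by a condition on the density $\rho>0$ and the internal
energy $e-\frac12\rho v^2$. The pressure is regular there: $\cD=\nabla\psi(\cL)$
for an open set $\cL$ on which $\psi$ is $C^3$ with positive definite Hessian.
We write $\lambda(q)$ for the inverse of $\nabla\psi$, and $P=\psi/\beta$.
Finally, $q:\TT\times[0,T_0]\to\cD$ is a $C^1$ solution of the Euler equations.

\medskip
Put $\lambda_T(X)=\lambda(q(X,T))$, $\omega^\e_t=\omega^\e_{\lambda_{\e t}}$ and
$\gamma_0=\omega_0^\e$.

\medskip
\noindent{\bf II. Cutoff assumptions.} For some $\kappa>0$, uniformly in $\e$
and $0\le t\le T_0/\e$,
\begin{gather}
\e^3\sum_pe^{\kappa|p|}\,\gamma_t(a_p^+a_p)\le C,\tag{II.1}\\
\e^3\,\gamma_t\Big(\int n_x\Big[\int_{|y-x|\le2R}n_y\,dy\Big]^2dx\Big)\le C.
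\tag{II.2}
\end{gather}

\noindent{\bf III. Ergodicity assumption.} Let $\eta\in\cS$ be stationary.
Almost every ergodic component $\omega$ of $\eta$ that has $u(\omega)\in\cD$,
and finite relative entropy density with respect to some Gibbs state, is a
Gibbs state.

\medskip
These are the assumptions of \cite{NY}, with the words ``regular'' and
``stationary'' given definitions. Hypothesis III is worded there for ergodic
stationary states, and it is applied, in Section 6.4, to the spatially ergodic
components of a stationary state. We have written it in the form that is
applied; neither paper shows that such components are themselves stationary.
In (II.1), \cite{NY} require the stronger weight $e^{cp^2}$. They also assume
uniqueness and cutoff bounds for the Gibbs states, which we do not need. The
appendix points out a defect of (II.1), of which the proof makes no use.

\begin{theorem}[Nachtergaele and Yau]\label{t:main}
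Under Assumptions I--III,
\[
\lim_{\e\to0}\ \sup_{0\le t\le T_0/\e}\e^3S(\gamma_t|\omega_t^\e)=0 .
\]
Moreover, for every smooth $J:\TT\to\RR^5$ and $0\le T\le T_0$,
\[
\lim_{\e\to0}\e^3\int_{\TT_\e}J(\e x)\cdot
\big[\gamma_{T/\e}(u_x)-q(\e x,T)\big]\,dx=0 .
\]
\end{theorem}

\subsection{Outline of the proof}

{\sl Step 1: The entropy identity} (Section \ref{s:id}). The relative entropy
grows at a rate given by the microscopic current minus a linearized Euler
current. This difference is affine in the state.

{\sl Step 2: Pass to infinite volume} (Section \ref{s:lim}). Averages of
$\gamma_t$ over small macroscopic space-time cells converge to stationary
states. By subadditivity of entropy, their excess free energy is on average at
most the relative entropy per volume.

{\sl Step 3: Estimate each ergodic component} (Sections \ref{s:cur} and
\ref{s:erg}). If its densities are close to the Euler solution, the component is
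a Gibbs state and Taylor's formula applies. If not, its excess free energy
dominates its energy, and interpolation controls its current.

The proof is concluded in Section \ref{s:concl}. Sections
\ref{s:thermo}--\ref{s:vir} verify the standard facts about the pressure and the
currents that are used along the way.

\section{A priori bounds and the relative entropy identity}\label{s:id}

\subsection{Energy and moments}

With $\Theta_{ji}(z)=-\frac12z_j\partial_iW(z)$, the microscopic currents are
$w^0_{j,x}=u^j_x$ and
\begin{align*}
w^i_{j,x}&=\tfrac12\Re\big[(D_ja_x)^+D_ia_x+a_x^+D_jD_ia_x\big]
+a_x^+n_x[\Theta_{ji}]a_x,\\
w^4_{j,x}&=\Re\sum_{i=1}^3\Big[\tfrac12(D_ia_x)^+D_jD_ia_x
+a_x^+n_x\big[\tfrac12W\delta_{ij}+\Theta_{ji}\big]D_ia_x\Big].
\end{align*}
Both cutoff assumptions are expressed by one local closed form,
\[
Y=1+N_\square^3+\sum_{k\ge0}\frac{\kappa^{2k}}{(2k)!}
\int_\square\nabla^ka_x^+\cdot\nabla^ka_x\,dx .
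\]
Indeed, after averaging over translations the series becomes
$\e^3\sum_p\cosh(\kappa|p|)a_p^+a_p$, and (II.2) controls $N_\square^3$. Thus
\begin{equation}\label{mom}
\bar\gamma_t(E)\le C\bar\gamma_t(Y)\le C .
\end{equation}
By the Schwarz inequality, with sums over $z\in\mathbb Z^3$, $|z|\le R+2$,
\begin{equation}\label{schw}
\int_\square|\omega(u_x)|\,dx\le C\sum_z\omega(\tau_zE),\qquad
\int_\square|\omega(w_{j,x})|\,dx\le C\sum_z\omega(\tau_zY).
\end{equation}
For free fermions in a box, $\log\Tr e^{-\delta K_B}\le C_\delta|B|$. The
finite-volume variational principle therefore gives, for every $\delta>0$,
\begin{equation}\label{ent}
0\le S_B(\omega)\le\delta\,\omega(K_B)+C_\delta|B| .
\end{equation}

\begin{lemma}\label{l:stab}
We have $V_B\ge-CN_B$. For small $\e$, states $\gamma$ on $\TT_\e$, and
$\omega\in\cS$,
\[
-\e^3\gamma(U_\e(\lambda))\ge c\,\bar\gamma(E)-C,\qquad
\omega(E)\le C(1+u^4(\omega)),\qquad
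\bar\omega^\e_\lambda(E)\le C .
\]
The constants are uniform over profiles with $\|\lambda\|_{C^1}$ and $1/\beta$
bounded.
\end{lemma}

\begin{proof}
This is superstability \cite{Rue}. Since $W_0\ge W-W_1(0)$, we have $W_0\ge c$
near the origin. Let $b_l$ be weights in a compact subset of $(0,\infty)$.
Counting pairs in small cubes, and using positive definiteness for $W_1$, gives
\[
\sum_{l\ne l'}b_lb_{l'}W(x_l-x_{l'})\ge c\int N_{\square+x}^2\,dx-CN
\]
for any $N$ points of $\RR^3$. The same follows on $\TT_\e$ by repeating the
configuration periodically.

With $b_l=1$, applied to the particles in a box, this gives the bound on $V_B$.
Letting the box grow gives the bound on $\omega(E)$. With
$b_l^2=\beta(\e x_l)$ it gives the bound on $U_\e$: replacing $b_lb_{l'}$ by
$b_l^2$ costs $C\e\int N^2_{\square+x}dx$, and the number and momentum terms are
absorbed by the Schwarz inequality. The last bound follows from this one,
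\eqref{ent}, and
$0\le\log Z_\e=S(\omega^\e_\lambda)+\omega_\lambda^\e(U_\e(\lambda))$.
\end{proof}

\subsection{Entropy identity}

We need two facts. The first is proved in Section \ref{s:calc}, the second in
Sections \ref{s:thermo} and \ref{s:vir}. In integrals over $(X,T)$ it is
understood that $x=X/\e$ and $t=T/\e$.

\begin{proposition}\label{p:cons}
For $J\in C^1(\TT\times[0,T_0];\RR^5)$, uniformly in $T$ as $\e\to0$,
\[
\frac d{dT}\,\e^3\gamma_{t}\big(U_\e(J(\cdot,T))\big)=
\int\Big[\partial_TJ\cdot\gamma_t(u_x)+\sum_j\partial_jJ\cdot\gamma_t(w_{j,x})
\Big]dX+o(1).
\]
\end{proposition}

\begin{proposition}\label{p:press}
{\rm(a)} For every profile,
$\e^3\log Z_\e(\lambda)\to\int\psi(\lambda(X))\,dX$.

{\rm(b)} For $q=(\rho,\rho v,e)\in\cD$, the parameter $\lambda(q)$ has
$\alpha=v$.
\end{proposition}

Put $h_\e(T)=\e^3S(\gamma_{T/\e}|\omega^\e_{T/\e})$ and
\[
\cR_j(q;u,w)=w_j-A_j(q)-A_j'(q)(u-q).
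\]

\begin{lemma}\label{l:id}
The functions $h_\e$ are uniformly Lipschitz, $h_\e(0)=0$, and
\[
h_\e(T_2)-h_\e(T_1)=-\int_{T_1}^{T_2}\!\!\int\sum_j\partial_j\lambda_T\cdot
\cR_j\big(q;\gamma_t(u_x),\gamma_t(w_x)\big)\,dX\,dT+o(1).
\]
\end{lemma}

\begin{proof}
The entropy of $\gamma_t$ is constant, so
\begin{equation}\label{h}
\e^{-3}h_\e(T)=\log Z_\e(\lambda_T)-\gamma_t(U_\e(\lambda_T))-S(\gamma_0).
\end{equation}
The variational principle gives
$\log Z_\e(\lambda)-\log Z_\e(\lambda')\le
\omega^\e_\lambda(U_\e(\lambda-\lambda'))$. The Lipschitz bound now follows from
Lemma \ref{l:stab}, Proposition \ref{p:cons}, \eqref{mom} and \eqref{schw}. By
the two propositions, the increment of $h_\e$ is, up to $o(1)$,
\[
\iint\Big[\partial_T\lambda_T\cdot(q-\gamma_t(u_x))
-\sum_j\partial_j\lambda_T\cdot\gamma_t(w_{j,x})\Big]dX\,dT .
\]
Let $g_j(\lambda)=\alpha_j\psi(\lambda)=-\lambda^j\psi(\lambda)/\lambda^4$.
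Differentiating and using $\alpha=v$, we find $A_j(q)=\nabla g_j(\lambda(q))$,
which is Godunov's form of the equations \cite{God}. Hence
$\int\partial_j\lambda_T\cdot A_j(q)\,dX=0$ and $A_j'=g_j''(\psi'')^{-1}$. As the
Hessians are symmetric, the Euler equations become
$\partial_T\lambda_T=-\sum_j(A_j')^{\mathsf T}\partial_j\lambda_T$. Substituting
these identities proves the lemma.
\end{proof}

\section{Limit states}\label{s:lim}

\subsection{Mean entropy}

We use the following standard facts \cite{Weh,OP}. They apply because the Fock
space of a disjoint union is a tensor product and our states conserve particle
number. Entropy is concave, and $S(\sum p_i\gamma_i)$ exceeds
$\sum p_iS(\gamma_i)$ by at most $-\sum p_i\log p_i$. For disjoint regions,
$|S_B-S_{B'}|\le S_{B\cup B'}\le S_B+S_{B'}$. Relative entropy is jointly lower
semicontinuous and decreases under restriction.

Since $e^{-\delta K_B}$ is trace class, the density matrices with
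$\omega(K_B)\le C$ form a compact set in trace norm. On it $S_B$ is upper
semicontinuous, because for each $\delta>0$ the function
$\delta\omega(K_B)-S_B(\omega)$ is a relative entropy up to a constant.

Suppose $\omega_n\to\omega$, and let $F\ge0$ be a closed form on a box. Then
$\omega(F)\le\liminf\omega_n(F)$. Applying this to the closed forms
$2\delta F+C_\delta\pm G$ shows that
\begin{equation}\label{conv}
\omega_n(G)\to\omega(G)\quad\text{if}\quad\sup_n\omega_n(F)<\infty\ \text{ and }
\pm G\le\delta F+C_\delta\ \text{ for all }\delta>0 .
\end{equation}

A cube of large side $L$ can be tiled by translates of $\Lambda_\ell$ and a few
boxes of total volume $O(\ell L^2)$. Subadditivity and \eqref{ent} then show
that for $\omega\in\cS$ the mean entropy exists:
\[
s(\omega)=\lim_{\ell\to\infty}\ell^{-3}S_{\Lambda_\ell}(\omega)
=\inf_{\ell\ge1}\ell^{-3}S_{\Lambda_\ell}(\omega).
\]
By the facts above, $s$ is affine, satisfies
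$0\le s(\omega)\le\delta\omega(K_\square)+C_\delta$, and is upper semicontinuous
along sequences with $\omega(K_\square)$ bounded.

\begin{lemma}\label{l:bary}
If $\eta=\int\omega\,\pi(d\omega)\in\cS$, then
$s(\eta)\le\int s(\omega)\,\pi(d\omega)$.
\end{lemma}

\begin{proof}
Take increasing finite partitions that generate the Borel sets, and let
$\omega_n$ be the corresponding conditional expectations of $\omega$ under
$\pi$. By affinity, $s(\eta)=\int s(\omega_n)\,d\pi$. By martingale convergence,
$\omega_n\to\omega$ and $\omega_n(K_\square)\to\omega(K_\square)$ almost surely.
Now apply Fatou's lemma to $\omega_n(K_\square)+C-s(\omega_n)\ge0$.
\end{proof}

\subsection{Cell averages}

Divide $\TT$ into $m^3$ equal cubes $Q$ with centers $X_Q$. For a state $\gamma$
on $\TT_\e$, put $\gamma_Q=\Av_{\e x\in Q}\gamma\circ\tau_x$. Then
$\Av_Q\gamma_Q=\bar\gamma$, so $\gamma_Q\le m^3\bar\gamma$. Let $g$ be $u$ or
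$w_j$, let $B$ be a fixed box, and let $J$ be continuous. For small $\e$,
\begin{multline}\label{freeze}
\Big|\e^3\!\int J(\e x)\cdot\gamma(g_x)\,dx
-\Av_QJ(X_Q)\cdot\gamma_Q\Big(\Av_{x\in B}g_x\Big)\Big|\\
\le\sup_{|X-X'|\le1/m}|J(X)-J(X')|\ \ \e^3\!\int|\gamma(g_x)|\,dx .
\end{multline}
This holds because the second term is the first with $J(\e x)$ replaced by an
average of values of $J$ within distance $1/m$ of $\e x$.

\begin{lemma}\label{l:lim}
Fix $m$, and let $\gamma^\e$ be a sequence of states on $\TT_\e$, $\e\to0$, with
$\bar\gamma^\e(E)\le C$. Along a subsequence, $\gamma^\e_Q\to\eta_Q\in\cS$ for
each $Q$, and the following hold.

{\rm(a)} For every profile $\lambda$,
\[
\limsup\e^3\big[S(\gamma^\e)+\gamma^\e(U_\e(\lambda))\big]\le
\Av_Q\big[s(\eta_Q)+\lambda(X_Q)\cdot u(\eta_Q)\big]
+\frac{C\|\nabla\lambda\|_\infty}m .
\]

{\rm(b)} $\gamma_Q^\e([H,O])\to\eta_Q([H,O])$ for every test observable $O$.

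{\rm(c)} If $\bar\gamma^\e(Y)\le C$, then $\Av_Q\eta_Q(Y)\le C$,
$u(\gamma^\e_Q)\to u(\eta_Q)$ and $w_j(\gamma_Q^\e)\to w_j(\eta_Q)$.
\end{lemma}

\begin{proof}
We have $\gamma^\e_Q(\tau_xE)\le Cm^3$ for all $x$. Compactness and a diagonal
argument give limits with $\eta_Q(E)<\infty$. They are translation invariant,
since a fixed shift changes a vanishing fraction of $\e^{-1}Q$.

(a) Fix $B=\Lambda_\ell$. Tile $\TT_\e$ as above and average over the position of
the tiling. Subadditivity, \eqref{ent} and concavity give
\[
\e^3S(\gamma^\e)\le\ell^{-3}\Av_QS_B(\gamma_Q^\e)+o(1).
\]
By \eqref{freeze} and \eqref{schw}, it remains to bound
$S_B(\gamma^\e_Q)+\lambda(X_Q)\cdot\gamma_Q^\e(\int_Bu_x\,dx)$. The entropy is
upper semicontinuous. The number and momentum converge, by \eqref{conv} with
$F=K_B+N_B^2$. The energy has the negative coefficient $-\beta$. It equals
$K_B+V_B$ up to interactions across $\partial B$, whose expectation is
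$O(m^3\ell^2)$, and both $K_B$ and $V_B+CN_B$ are nonnegative closed forms. The
upper limit is thus at most
\[
S_B(\eta_Q)+\ell^3\lambda(X_Q)\cdot u(\eta_Q)+O(m^3\ell^2).
\]
Divide by $\ell^3$ and let $\ell\to\infty$.

(b) We may take $O=O^*$. Let $B$ contain the $R$-neighborhood of its support. The
operator
\[
[H,a^+(\phi)]=a^+(-\tfrac12\Delta\phi)+\int\phi(x)\,a_x^+n_x[W]\,dx
\]
has norm $O((1+n)^{3/2})$ on the sector $N_B=n$, and so does its adjoint. By the
Leibniz rule, $\pm\ii[H,O]\le C_O(1+N_B)^{3/2}$. Apply \eqref{conv} with
$F=N_B^2$.

(c) The first claim is lower semicontinuity. For the others, let $B$ contain the
$R$-neighborhood of $\square$, and apply \eqref{conv} with
\[
F=N_B^3+\sum_{k\le2}\int_B\nabla^ka_x^+\cdot\nabla^ka_x\,dx .
\]
Indeed, by the Schwarz inequality each component of $\pm\int_\square u_x$ and
$\pm\int_\square w_{j,x}$ is at most $\delta F+C_\delta(K_B+N_B^2)$. By
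interpolation between $L^2(B)$ and $H^2(B)$, we have
$K_B+N_B^2\le\delta'F+C_{\delta'}$ for all $\delta'>0$.
\end{proof}

\section{Bounds on the currents}\label{s:cur}

The energy current is not bounded by the energy, but the loss is small.

\begin{lemma}\label{l:cur}
If $\omega\in\cS$ and $\omega(Y)<\infty$, then for every integer $k\ge2$,
\begin{equation}\label{cur}
|w_j(\omega)|\le Ck\,\omega(E)^{1-1/k}\,\omega(Y)^{1/k}.
\end{equation}
\end{lemma}

\begin{proof}
Translation invariance lets us integrate by parts, so the particle and momentum
currents are $O(\omega(E))$. Each term of $w^4_j(\omega)$ is a multiple of
$\operatorname{Im}g'(0)$, where $g$ is one of the functions
\[
\int_\square\omega\big((D_ia_x)^+D_ia_{x+r\nu}\big)\,dx,\qquad
\int_\square\omega\big(a_x^+n_x[G]\,a_{x+r\nu}\big)\,dx
\]
of $r\in\RR$. Here $\nu$ is a coordinate vector, and $G$ is bounded and supported
in $|z|\le R$.

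The Schwarz inequality gives $\|g\|_\infty\le C\omega(E)$. In the second case we
use $|n_x[G]|\le CN_B$, for a fixed box $B$, and
\[
\int_{\square+z}\omega(a_y^+N_Ba_y)\,dy\le\omega(N_{\square+z}N_B)\le C\omega(E)
\qquad\text{for all }z .
\]
Derivatives in $r$ act only on the last factor. We have
\[
\int_\square\omega(a_x^+n_x[G]^2a_x)\,dx\le C\omega(Y),\qquad
\int_\square\omega(\nabla^ka_x^+\cdot\nabla^ka_x)\,dx
\le\frac{(2k)!}{\kappa^{2k}}\,\omega(Y),
\]
so the Schwarz inequality also gives $\|g^{(k)}\|_\infty\le(Ck)^k\omega(Y)$.
Kolmogorov's inequality \cite{Kol} states that a real function $g$ on $\RR$
satisfies
$\|g'\|_\infty\le\frac\pi2\|g\|_\infty^{1-1/k}\|g^{(k)}\|_\infty^{1/k}$. Apply it
to $\operatorname{Im}g$.
\end{proof}

\section{Local ergodicity}\label{s:erg}

Define the excess free energy of $\omega\in\cS$ by
\[
f_\lambda(\omega)=\psi(\lambda)-\lambda\cdot u(\omega)-s(\omega).
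\]
The main estimate of the paper is the following.

\begin{theorem}\label{t:key}
Let $\cK\subset\cD$ be compact. For all $q\in\cK$, all integers $k\ge2$, and all
stationary $\eta\in\cS$ with $\eta(Y)<\infty$,
\begin{equation}\label{key}
\big|\cR_j(q;u(\eta),w(\eta))\big|\le
Ck\,f_{\lambda(q)}(\eta)^{1-1/k}\,\eta(Y)^{1/k}.
\end{equation}
\end{theorem}

It rests on two equilibrium statements, proved in Sections \ref{s:thermo} and
\ref{s:vir}.

\begin{proposition}\label{p:var}
{\rm(a)} $\inf_{\omega\in\cS}f_\lambda(\omega)=0$ for every $\lambda$.

{\rm(b)} A Gibbs state with parameter $\lambda$ lies in $\cS$, is stationary, and
has $f_\lambda=0$.

{\rm(c)} Every state in $\cS$ has finite relative entropy density with respect to
every Gibbs state.
\end{proposition}

\begin{proposition}\label{p:vir}
If $\omega$ is an ergodic Gibbs state with $u(\omega)\in\cD$ and
$\omega(Y)<\infty$, then $w_j(\omega)=A_j(u(\omega))$.
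\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:key}]
Choose $r>0$ such that the closed $r$-neighborhoods of $\cK$ and $\lambda(\cK)$
lie in $\cD$ and $\cL$. Put $\lambda=\lambda(q)$. For $\omega\in\cS$ and
$|\xi|\le r$, the inequality $f_{\lambda+\xi}(\omega)\ge0$ reads
\[
f_\lambda(\omega)\ge\xi\cdot u(\omega)-\psi(\lambda+\xi)+\psi(\lambda)
\ge\xi\cdot(u(\omega)-q)-C|\xi|^2 .
\]
Optimizing over $\xi$, with $d=|u(\omega)-q|$, we get
\begin{equation}\label{coerc}
f_\lambda(\omega)\ge c\min(d^2,d).
\end{equation}

We now prove \eqref{key} for almost every ergodic component $\omega$ of $\eta$.
If $d\le r$, then $\omega$ is a Gibbs state by III and Proposition
\ref{p:var}(c). Proposition \ref{p:vir}, Taylor's formula and \eqref{coerc} give
\[
|\cR_j(q;u(\omega),w(\omega))|\le Cd^2\le Cf_\lambda(\omega).
\]
This suffices, since $s\ge0$ implies
$f_\lambda(\omega)\le C\omega(E)\le C\omega(Y)$. If $d>r$, then Lemma
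\ref{l:stab} and \eqref{coerc} give $\omega(E)\le Cd\le Cf_\lambda(\omega)$. In
this case $|\cR_j|\le|w_j(\omega)|+C\omega(E)$, and \eqref{key} follows from Lemma
\ref{l:cur}.

Finally, integrate over the components. The quantity $\cR_j$ is affine in the
state, and $\int f_\lambda(\omega)\,d\pi\le f_\lambda(\eta)$ by Lemma
\ref{l:bary}. H\"older's inequality gives \eqref{key} for $\eta$.
\end{proof}

\section{Relative entropy estimate and proof of the main theorem}\label{s:concl}

By Lemma \ref{l:id} and the Arzel\`a--Ascoli theorem, the first assertion of
Theorem \ref{t:main} follows if every uniform limit $h$ of a sequence $h_\e$
vanishes. Such an $h$ is Lipschitz and nonnegative, with $h(0)=0$.

Fix $T<T_0$ and a large $m$, and apply Lemma \ref{l:lim} to
\[
\gamma^\e=m\int_T^{T+1/m}\gamma_{T'/\e}\,dT' .
\]
By \eqref{mom}, $\Av_Q\eta_Q(Y)\le C$. The Schr\"odinger equation gives
$|\gamma^\e_Q([H,O])|\le2m\e\|O\|$, so each $\eta_Q$ is stationary.

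By concavity, $S(\gamma^\e)\ge S(\gamma_0)$. By Proposition \ref{p:cons}, the
expectations of $\e^3U_\e(\lambda_T)$ in $\gamma^\e$ and in $\gamma_{T/\e}$ differ
by at most $C/m$. Hence \eqref{h} gives
\[
\e^3\big[S(\gamma^\e)+\gamma^\e(U_\e(\lambda_T))\big]\ge
\e^3\log Z_\e(\lambda_T)-h_\e(T)-C/m .
\]
Lemma \ref{l:lim}(a) and Proposition \ref{p:press}(a) turn this into
\begin{equation}\label{fh}
\Av_Qf_{\lambda_T(X_Q)}(\eta_Q)\le h(T)+C/m .
\end{equation}

Next apply Lemma \ref{l:id} on $[T,T+1/m]$. Its coefficients are uniformly
continuous, so we may freeze them at time $T$ and use \eqref{freeze} with
$B=\square$. By Lemma \ref{l:lim}(c),
\[
\frac{h(T+1/m)-h(T)}{1/m}=-\Av_Q\sum_j\partial_j\lambda_T(X_Q)\cdot
\cR_j\big(q(X_Q,T);u(\eta_Q),w(\eta_Q)\big)+\delta_m,
\]
where $\delta_m\to0$ as $m\to\infty$. By Theorem \ref{t:key}, H\"older's
inequality and \eqref{fh}, the right side is at most
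$Ck(h(T)+C/m)^{1-1/k}+\delta_m$. Letting $m\to\infty$, we obtain
\[
h'\le Ck\,h^{1-1/k}\qquad\text{almost everywhere, for every }k\ge2 .
\]
Thus $(h+\delta)^{1/k}$ has derivative at most $C$ for every $\delta>0$. If
$h(T_1)=0$, it follows that $h(T)\le(C(T-T_1))^k$ for $T\ge T_1$. Letting
$k\to\infty$ shows that $h$ vanishes up to time $T_1+1/(2C)$. Finitely many such
steps give $h=0$ on $[0,T_0]$.

For the second assertion, let $\delta>0$ be small. The inequality
$S(\gamma_{T/\e}|\omega^\e_{\lambda_T+\delta J})\ge0$ reads
\[
\delta\,\e^3\gamma_{T/\e}(U_\e(J))\le h_\e(T)
+\e^3\log Z_\e(\lambda_T+\delta J)-\e^3\log Z_\e(\lambda_T).
\]
Let $\e\to0$, divide by $\delta$, and let $\delta\to0$. By Proposition
\ref{p:press}(a), $\limsup\e^3\gamma_{T/\e}(U_\e(J))\le\int J\cdot q\,dX$. The same
holds for $-J$, and Theorem \ref{t:main} is proved. \qed

\section{Thermodynamics}\label{s:thermo}

We prove Propositions \ref{p:press}(a) and \ref{p:var}.

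\subsection{Gluing states}

We use localization in Fock space \cite{DG,Lew}; a similar isometry appears in
\cite{NY}. Let $0\le\chi\le1$ be smooth, with $|\nabla\chi|\le C$. Second quantize
the isometry $\phi\mapsto(\chi\phi,\sqrt{1-\chi^2}\,\phi)$ and trace out the second
factor. This turns a state $\omega$ into a state $\omega^\chi$, whose normal
ordered correlations are obtained by replacing $a_x$ with $\chi(x)a_x$. It agrees
with $\omega$ where $\chi=1$ and has no particles where $\chi=0$.

If $\omega$ is translation invariant, then $\omega^\chi(\tau_xE)\le C\omega(E)$ for
all $x$. A tensor product $\gamma$ of finitely many such states, localized in
disjoint regions, therefore has $\gamma(\tau_xE)$ bounded. By \eqref{schw} and
\eqref{ent},
\begin{equation}\label{glue}
S_B(\gamma)+\int_B|\gamma(u_x)|\,dx=O(|B|)\qquad\text{for every box }B .
\end{equation}

\subsection{The pressure}

Let $\psi_*(\lambda)=\sup_{\omega\in\cS}[s(\omega)+\lambda\cdot u(\omega)]$. It is
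finite by Lemma \ref{l:stab} and \eqref{ent}, and convex, hence continuous. We
show that for every profile
\begin{equation}\label{lim}
\e^3\log Z_\e(\lambda)\to\int\psi_*(\lambda(X))\,dX .
\end{equation}
For the upper bound, apply Lemma \ref{l:lim}(a) to
$\gamma^\e=\omega^\e_\lambda$ and let $m\to\infty$.

For the lower bound, fix $m$ and states $\omega_Q\in\cS$. Let $B=\e^{-1}Q$, and let
$B'$ be the concentric cube at distance $1$ from $\partial B$. Choose $\chi_Q$
supported inside $B$ and equal to $1$ on $B'$, and put
$\gamma=\bigotimes_Q\omega_Q^{\chi_Q}$. By the triangle inequality for entropy and
\eqref{glue},
\[
S_B(\gamma)\ge S_{B'}(\omega_Q)-S_{B\setminus B'}(\gamma)
\ge|B|\,s(\omega_Q)-O(\e^{-2}).
\]
Also $\gamma(u_x)=u(\omega_Q)$ at points of $B$ farther than $R+1$ from
$\partial B$. Writing $\bar\lambda_Q$ for the mean of $\lambda$ on $Q$, we get
\[
\e^3\log Z_\e(\lambda)\ge\e^3\big[S(\gamma)+\gamma(U_\e(\lambda))\big]
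\ge\Av_Q\big[s(\omega_Q)+\bar\lambda_Q\cdot u(\omega_Q)\big]-O(\e).
\]
Let $\e\to0$, optimize over the $\omega_Q$, and let $m\to\infty$. This proves
\eqref{lim}.

Constant profiles give $\psi=\psi_*$, so Propositions \ref{p:press}(a) and
\ref{p:var}(a) follow. For constant $\lambda$, the state $\omega^\e_\lambda$ is
translation invariant and commutes with $H$. Proposition \ref{p:var}(b) is
therefore the case $m=1$ of Lemma \ref{l:lim}(a) and (b).

\subsection{Finiteness of the relative entropy density}

Let $\eta\in\cS$, and let $\omega$ be a limit of
$\omega^\e=\omega_\lambda^\e$ with $\lambda$ constant. Choose $\chi$ supported
inside $\Lambda_{\ell+2}$ and equal to $1$ on $\Lambda_\ell$. Choose $\chi'$
supported outside $\Lambda_{\ell+2}$ and equal to $1$ outside
$B=\Lambda_{\ell+4}$. The state $\gamma=\eta^\chi\otimes(\omega^\e)^{\chi'}$ agrees
with $\eta$ on $\Lambda_\ell$ and with $\omega^\e$ outside $B$. Hence
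\[
S(\eta_{\Lambda_\ell}|\omega^\e_{\Lambda_\ell})\le S(\gamma|\omega^\e)
=\big[S(\omega^\e)-S(\gamma)\big]+(\omega^\e-\gamma)(U_\e(\lambda)).
\]
By subadditivity and the triangle inequality, the bracket is at most
$S_B(\omega^\e)+S_B(\gamma)$. Only points within distance $R$ of $B$ contribute to
the last term. By Lemma \ref{l:stab}, \eqref{glue} holds for both states uniformly
in $\e$, so both terms are $O(\ell^3)$. Lower semicontinuity gives Proposition
\ref{p:var}(c).

\section{Calculation of the currents}\label{s:calc}

We prove Proposition \ref{p:cons}. Let $\phi(x)$ be a component of $J(\e x,T)$.
Write $\phi_l=\phi(x_l)$, $W_{ll'}=W(x_l-x_{l'})$ and $p_l=-\ii\nabla_l$. The
integrals of $\phi$ against $u^0$, $u^i$ and $u^4$ are
\[
\sum_l\phi_l,\qquad\sum_l\Re\phi_lp^i_l,\qquad
\tfrac12\sum_lp_l\cdot\phi_lp_l+\tfrac12\sum_{l\ne l'}\phi_lW_{ll'} .
\]
The derivation $\dot O=\ii[H,O]$ satisfies
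\[
\dot\phi_l=\Re\nabla\phi_l\cdot p_l,\qquad
\dot p_l=-\sum_{l'\ne l}\nabla W_{ll'},\qquad
\dot W_{ll'}=\Re\nabla W_{ll'}\cdot(p_l-p_{l'}).
\]
Since $\nabla W$ is odd, the three derivatives are $\sum_l\dot\phi_l$,
\[
\sum_l\Re\dot\phi_lp_l^i-\tfrac12\sum_{l\ne l'}(\phi_l-\phi_{l'})\,\partial_iW_{ll'},
\]
and
\[
\tfrac12\sum_lp_l\cdot\dot\phi_lp_l+\tfrac12\sum_{l\ne l'}
\Re\big[W_{ll'}\nabla\phi_l-(\phi_l-\phi_{l'})\nabla W_{ll'}\big]\cdot p_l .
\]
On the support of $W_{ll'}$ we have
$\phi_l-\phi_{l'}=(x_l-x_{l'})\cdot\nabla\phi_l+o(\e)$, uniformly. The main terms
give exactly $\sum_j\int\partial_j\phi\;w^\mu_{j,x}\,dx$, for $\mu=0,i,4$. The
remainder has expectation $o(\e)\,\e^{-3}\bar\gamma_t(Y)$, as in \eqref{schw}.
Changing from $t$ to $T$ and adding the term with $\partial_TJ$ gives the
proposition.

As for domains, these identities hold for smooth $\phi$, $W$ and wave functions.
As identities of forms they extend by density to $\phi,W\in C^1$ and wave
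functions in the Sobolev space $H^2$. In each sector of fixed particle number,
$H^2$ is the domain of the Hamiltonian, and by \eqref{mom} it contains the
eigenvectors of $\gamma_0$. The same bound allows us to sum the time-integrated
identities over these eigenvectors.

\section{The virial theorem}\label{s:vir}

We prove Propositions \ref{p:press}(b) and \ref{p:vir}. The boost $b_v$ multiplies
wave functions by $\exp(\ii v\cdot\sum_lx_l)$, and so replaces $D_j$ by $D_j+v_j$.
It preserves $\cS$, the mean entropy, ergodicity and finiteness of $\omega(Y)$. It
also preserves stationarity, since it changes $H$ by a combination of the total
momentum and the particle number. With $u=u(\omega)$ and $w=w(\omega)$, the
definitions give $u^0(b_v\omega)=u^0$ and
\begin{equation}\label{boost}
\begin{aligned}
u^j(b_v\omega)&=u^j+v_ju^0,\\
u^4(b_v\omega)&=u^4+\textstyle\sum_iv_iu^i+\frac12v^2u^0,\\
w^i_j(b_v\omega)&=w^i_j+v_iu^j+v_ju^i+v_iv_ju^0,\\
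w^4_j(b_v\omega)&=w^4_j+\textstyle\sum_iv_iw^i_j+\frac12v^2u^j+v_ju^4(b_v\omega).
\end{aligned}
\end{equation}
For $\lambda=(\beta\mu,\beta\alpha,-\beta)$, let
$\lambda'=(\beta\mu+\frac12\beta\alpha^2,0,-\beta)$. Then
$\lambda\cdot u(b_\alpha\omega)=\lambda'\cdot u(\omega)$, and Proposition
\ref{p:var}(a) gives
\begin{equation}\label{gal}
\psi(\lambda)=\psi(\lambda'),\qquad f_\lambda(b_\alpha\omega)=f_{\lambda'}(\omega).
\end{equation}
Differentiating the first identity gives
$\partial\psi/\partial\lambda^j=\alpha_j\,\partial\psi/\partial\lambda^0$ on $\cL$.
This is Proposition \ref{p:press}(b).

If $f_\lambda(\omega)=0$ and $u(\omega)\in\cD$, then $\lambda=\lambda(u(\omega))$.
Indeed, $\lambda$ minimizes the convex function $\xi\mapsto f_\xi(\omega)$, which
has a nondegenerate critical point at $\lambda(u(\omega))$.

Now let $\omega$ be as in Proposition \ref{p:vir}, with
$u(\omega)=q=(\rho,\rho v,e)$. The state $\omega_0=b_{-v}\omega$ is ergodic and
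stationary, has zero momentum, and has $u(\omega_0)\in\cD$. By III it is a Gibbs
state. By the preceding remark its parameter is $\lambda'=\lambda(u(\omega_0))$,
which has $\alpha=0$. The same remark and \eqref{gal} give
$P(q)=\psi(\lambda')/\beta$.

Finite-volume Gibbs states with $\alpha=0$ are invariant under reflections and
permutations of the coordinates, and hence so is $\omega_0$. Therefore
\[
w^0_j(\omega_0)=w^4_j(\omega_0)=0,\qquad w^i_j(\omega_0)=\tilde P\delta_{ij}
\]
for some number $\tilde P$. To find it, dilate all positions in $\omega_0$ by a
factor $\theta$. This multiplies the mean entropy and the density by $\theta^{-3}$.
Since $f_{\lambda'}\ge0$ on the dilated state,
\[
\theta^3\psi(\lambda')\ge s(\omega_0)+\lambda'^{\,0}\rho
-\beta\theta^{-2}\omega_0(K_\square)
-\frac\beta2\int_\square\omega_0\big(a_x^+n_x[W(\theta\,\cdot)]a_x\big)\,dx,
\]
with equality at $\theta=1$. The derivatives of the two sides agree there, so
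\[
3\psi(\lambda')=2\beta\,\omega_0(K_\square)
-\frac\beta2\int_\square\omega_0\big(a_x^+n_x[z\cdot\nabla W]a_x\big)\,dx
=\beta\sum_jw^j_j(\omega_0).
\]
Thus $\tilde P=P(q)$. Applying \eqref{boost} to $\omega=b_v\omega_0$ gives
$w_j(\omega)=A_j(q)$. \qed

\section{Appendix. The high-momentum cutoff}

The following observation is not used above. It shows that (II.1), and with it the
Gaussian bound of \cite{NY}, asks too much of a potential with compact support.

\begin{proposition}
For a $C^\infty$ profile $\lambda$, small $\e$ and any $\kappa>0$, the sum
$\sum_pe^{\kappa|p|}\omega^\e_\lambda(a_p^+a_p)$ is infinite.
\end{proposition}

\begin{proof}
Otherwise every eigenfunction of $U_\e(\lambda)$ has exponentially decaying Fourier
coefficients and is real analytic. On one particle, $U_\e(\lambda)$ is a smooth
second order elliptic operator, and its eigenfunctions span a dense subspace of
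$C^2$. Near any point we can therefore solve for its ten coefficients from ten
eigenvalue equations, so the coefficients are analytic. For a two-particle
eigenfunction $\Psi$, the eigenvalue equation now shows that
$(\beta(\e x_1)+\beta(\e x_2))W(x_1-x_2)\Psi$ is analytic. This function vanishes
for $|x_1-x_2|>R$, hence everywhere. As $W(0)>0$, the analytic function $\Psi$
vanishes on an open set, which is impossible.
\end{proof}

Read to the letter, the theorem of \cite{NY} for smooth profiles is thus true for a
trivial reason, whichever way III is understood. That derives nothing, so we record
what the proof above actually needs. The terms of $Y$ with $k>2$ enter only through
Lemma \ref{l:cur}. The same proof therefore works if (II.1) is replaced by the
following two conditions, to which this obstruction does not apply.
\begin{enumerate}
\item $\e^3\sum_p|p|^4\gamma_t(a_p^+a_p)\le C$.
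\item The ergodic components of the states $\eta_Q=\int\omega\,\pi_Q(d\omega)$ of
Section \ref{s:concl} satisfy \eqref{cur} with $\omega(Y)$ replaced by a function
$y(\omega)\ge\omega(E)$ such that $\Av_Q\int y\,d\pi_Q\le C$.
\end{enumerate}

\end{document}
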